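\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\en}{\mathit{en}}
\newcommand{\ex}{\mathit{ex}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Strategy Improvement for\\
Recursive Concurrent Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the strategy improvement theorem of
Etessami and Yannakakis for single-exit Recursive Concurrent Stochastic Games
(1-RCSGs) with the termination objective. The theorem says that local
improvements, started from any randomized Stackless and Memoryless (r-SM)
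strategy of the maximizer, produce payoffs that converge to the value. It
implies that the maximizer has $\epsilon$-optimal r-SM strategies and that the
games are r-SM-determined.

The original proof analyzes power series attached to a parameterized game. We
replace this analysis by one observation: a solution of the Bellman
inequalities remains a solution when it is moved in a straight line toward the
all-ones vector. The only result from game theory that we use is the minimax
theorem for matrix games. Determinacy and the least fixed point
characterization of the value come out as consequences, and any number of
vertices may be improved at once.
\end{abstract}

\section{Introduction}

Recursive Concurrent Stochastic Games were introduced by Etessami and
Yannakakis \cite{EY08}. Such a game consists of finitely many finite
components that call one another like the procedures of a program. At some
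vertices the next transition is random, and at others it is decided by
simultaneous moves of two players. Player 1 wants the program to terminate and
player 2 wants to prevent this. The call stack is unbounded, so the game has
infinitely many states.

The central theorem of \cite{EY08} concerns 1-RCSGs, in which each component
has a single exit. It shows that neither player needs to look at the stack or
at the history, and that near-optimal strategies of this kind for player 1 are
obtained by local improvements in the style of Hoffman and Karp \cite{HK66}.
The difficulty is to show that a local improvement really improves. The payoff
of a strategy is the \emph{least} solution of a nonlinear system, and raising
the right-hand side at the old solution need not, for a general monotone
system, raise the least solution.

In \cite{EY08} this is handled by replacing the improved vertex with a gadget
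that exits with probability $t$. A theorem from \cite{EY05} reduces player 2
to finitely many deterministic strategies. For each of these, the termination
probabilities are power series in $t$ with nonnegative coefficients. One then
studies how these series, their averages, and the minima of both can cross the
diagonal. Convergence is deduced from a least fixed point characterization of
the value, which is proved separately using Martin's determinacy theorem
\cite{Mar98}.

Here we work directly with the inequalities $P^\sigma(x)\le x$, whose least
solution is the payoff vector of the strategy $\sigma$. We slide a point along
the segment from $\one$ down to the payoff vector of the new strategy. Every
point of the segment solves the new inequalities, by a one-line identity
(Lemma~\ref{lem:segment}). Taking a minimum with the old payoff vector then
shows that the point never drops below the old payoffs
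(Lemma~\ref{lem:improve}). These two lemmas replace the whole analytic
argument. We need no parameterized game, no power series or derivatives, no
theory of recursive Markov chains or decision processes, and no prior
determinacy theorem.

\medskip
\noindent\textbf{Related work.}
Theorem~\ref{thm:main} is due to Etessami and Yannakakis \cite{EY08}, who
improve one vertex at a time. Our contribution is the proof. We know of no
proof for 1-RCSGs other than theirs, and later work on the equivalent
branching games quotes the result from \cite{EY08} (see \cite{EMSY18}).
Simultaneous improvement was analyzed for turn-based recursive games with
positive rewards in \cite{EWY19}.

Elementary arguments are known in neighboring settings. Chatterjee, de Alfaro
and Henzinger \cite{CdAH13} give a combinatorial treatment of finite
concurrent reachability games. Kiefer, Mayr, Shirmohammadi and Totzke
\cite{KMST24} construct $\epsilon$-optimal memoryless strategies in countable
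games, but in a 1-RCSG such strategies may depend on the stack. Baldan, Eggert,
K\"onig and Padoan \cite{BEKP23} prove strategy iteration correct for
non-expansive operators, using the idea of lowering a fixed point on some
coordinates to obtain a smaller pre-fixed point. The products created by
recursive calls are not non-expansive, so their theorem does not apply here.

Several of our ingredients have earlier sources. Lemma~\ref{lem:segment} is a
one-step counterpart of the convexity in $t$ used in \cite{EY08}. The direction
from a least fixed point to $\one$ is classical for branching processes
\cite{Har63}, and is central to the analysis of Newton's method by Etessami,
Stewart and Yannakakis \cite{ESY12}. Sliding a supersolution until it first
touches another vector is a standard device for monotone operators
\cite{Kra64}. Strict inequalities are used to certify lower bounds on least
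fixed points of probabilistic polynomial systems in \cite{EGK10}. The product
weight in Lemma~\ref{lem:upper} is the usual one for branching processes. The
operator $P$, the improvement step, and the passage to the limit at the end of
the proof follow \cite{EY08}.

\medskip
Section~\ref{sec:basics} defines the games. Section~\ref{sec:ineq} relates
payoffs to inequalities. Section~\ref{sec:main} states and proves the theorem.

\section{Basics}\label{sec:basics}

A \emph{1-RCSG} $A$ is a finite collection of \emph{components}. Each component
has finitely many \emph{nodes} and \emph{boxes}. Some of its nodes are
\emph{entries}, and exactly one is its \emph{exit}. Each box $b$ is labeled by
a component $Y(b)$. It has a \emph{call port} $(b,\en)$ for each entry $\en$ of
$Y(b)$, and a single \emph{return port} $r_b$. The \emph{vertices} of a
component are its nodes and the ports of its boxes, and $Q$ is the set of all
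vertices of $A$. A vertex $u$ that is neither an exit nor a call port is of one
of two kinds.
\begin{enumerate}[(1)]
\item A \emph{probabilistic} vertex has a probability distribution
$(p_{u,v})_v$ on the vertices of its component. (A dead end is represented by
a self-loop of probability 1.)
\item A \emph{play} vertex has finite nonempty sets $\Gamma^u_1,\Gamma^u_2$ of
moves for the two players. Each pair of moves $(\gamma_1,\gamma_2)$ has a
successor $\delta(u,\gamma_1,\gamma_2)$ in the same component.
\end{enumerate}
If player 1 has just one move at every play vertex, $A$ is a \emph{minimizing
1-RMDP} (single-exit Recursive Markov Decision Process).

A \emph{state} is a pair $\st{\beta}{u}$, where $u$ is a vertex and the
\emph{stack} $\beta$ is a finite sequence of boxes. We write $\Lambda$ for the
empty stack. At a probabilistic or play vertex the stack is unchanged, and the
next vertex is chosen at random or by the simultaneous moves of the players,
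respectively. A \emph{call} leads from $\st{\beta}{(b,\en)}$ to
$\st{\beta b}{\en}$. If $\ex$ is the exit of $Y(b)$, a \emph{return} leads from
$\st{\beta b}{\ex}$ to $\st{\beta}{r_b}$. The states $\st{\Lambda}{\ex}$, for
exits $\ex$, are absorbing, and a play that reaches one \emph{terminates}.

A \emph{strategy} of player $i$ assigns a distribution on $\Gamma^u_i$ to every
history (finite sequence of states) that ends at a play vertex $u$. It is
\emph{r-SM} if this distribution depends only on $u$. Let $\Psi_i$ be the set
of all strategies of player $i$, and $\Psi_i'$ the set of r-SM strategies. For
$\sigma\in\Psi_1$ and $\tau\in\Psi_2$, let $q^{\sigma,\tau}_u$ be the
probability of termination from $\st{\Lambda}{u}$, and put
\[
q^\sigma_u=\inf_{\tau\in\Psi_2}q^{\sigma,\tau}_u,
\qquad
q^*_u=\sup_{\sigma\in\Psi_1}q^\sigma_u .
\]
Dropping the subscript gives vectors in $[0,1]^Q$. Inequalities and minima of
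vectors are taken coordinatewise. A strategy $\sigma$ of player 1 is
\emph{$\epsilon$-optimal} if $q^\sigma\ge q^*-\epsilon\one$. A strategy $\tau$
of player 2 is \emph{optimal} if $q^{\sigma,\tau}\le q^*$ for all
$\sigma\in\Psi_1$. The game is \emph{r-SM-determined} if, for every vertex $u$,
\[
\sup_{\sigma\in\Psi_1'}\inf_{\tau\in\Psi_2'}q^{\sigma,\tau}_u
=\inf_{\tau\in\Psi_2'}\sup_{\sigma\in\Psi_1'}q^{\sigma,\tau}_u .
\]

We use von Neumann's minimax theorem: every real matrix $M$ satisfies
$\max_\mu\min_\nu\mu^{T}M\nu=\min_\nu\max_\mu\mu^{T}M\nu$, where $\mu$ and
$\nu$ range over distributions on its rows and columns. The common value is
$\Val(M)$, and distributions attaining the outer maximum and the outer minimum
are called \emph{optimal} in $M$.

\section{Minimax inequalities for 1-RCSGs}\label{sec:ineq}

For a play vertex $u$ and $x\in[0,1]^Q$, let $A_u(x)$ be the matrix whose
$(\gamma_1,\gamma_2)$ entry is $x_{\delta(u,\gamma_1,\gamma_2)}$. Define
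$P:[0,1]^Q\to[0,1]^Q$ by
\[
P_u(x)=
\begin{cases}
1 & \text{if $u$ is an exit,}\\
\sum_v p_{u,v}\,x_v & \text{if $u$ is probabilistic,}\\
x_{\en}\,x_{r_b} & \text{if $u$ is the call port $(b,\en)$,}\\
\Val(A_u(x)) & \text{if $u$ is a play vertex.}
\end{cases}
\]
For an r-SM strategy $\sigma$ of player 1, define $P^\sigma$ in the same way,
except that at a play vertex
\[
P^\sigma_u(x)=\min_\nu\ \sigma(u)^{T}A_u(x)\,\nu .
\]
The maps $P$ and $P^\sigma$ are monotone. They are also continuous, since
changing the entries of a matrix by at most $\eta$ changes each
$\mu^{T}M\nu$ by at most $\eta$.

The next two lemmas are all we need to know about the infinite game. Together
they show that $q^\sigma$ is the least solution of $P^\sigma(x)\le x$.

\begin{lemma}\label{lem:upper}
Let $x\in[0,1]^Q$.
\begin{enumerate}[\rm(1)]
\item If $P(x)\le x$, then player 2 has an r-SM strategy $\tau$ such that
$q^{\sigma,\tau}\le x$ for all $\sigma\in\Psi_1$.
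\item If $\sigma$ is r-SM and $P^\sigma(x)\le x$, then $q^\sigma\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), let $\tau(u)$ be optimal for player 2 in $A_u(x)$, and let
$\sigma$ be arbitrary. In case (2), let $\tau(u)$ attain the minimum that
defines $P^\sigma_u(x)$. In both cases, after any history ending at a
probabilistic or play vertex $u$, the expected $x$-value of the next vertex
under $\sigma$ and $\tau$ is at most $x_u$.

Give the state $\st{b_1\cdots b_m}{u}$ the weight
$x_{r_{b_1}}\cdots x_{r_{b_m}}\,x_u$. By the above, a step from a probabilistic
or play vertex does not increase the expected weight. A call replaces the
factor $x_{(b,\en)}$ by $x_{r_b}x_{\en}\le x_{(b,\en)}$. The hypothesis forces
$x_{\ex}=1$ at every exit, so a return preserves the weight, and the absorbing
states $\st{\Lambda}{\ex}$ have weight 1. Thus, starting from
$\st{\Lambda}{u}$, the probability of terminating within $k$ steps is at most
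the expected weight after $k$ steps, which is at most $x_u$. Letting
$k\to\infty$ gives $q^{\sigma,\tau}_u\le x_u$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\sigma$ is an r-SM strategy of player 1, then
$P^\sigma(q^\sigma)\le q^\sigma$.
\end{lemma}

\begin{proof}
We show that $q^{\sigma,\tau}_u\ge P^\sigma_u(q^\sigma)$ for every
$\tau\in\Psi_2$ and every vertex $u$. This is clear if $u$ is an exit. After any
history, $\sigma$ continues as itself and $\tau$ continues as some strategy of
player 2. So, conditioned on any history ending in $\st{\Lambda}{v}$, the play
terminates with probability at least $q^\sigma_v$. If $u$ is a probabilistic or
play vertex, conditioning on the first step now gives the claim.

If $u=(b,\en)$, the play moves to $\st{b}{\en}$. Let $\ex$ be the exit of
$Y(b)$. Until the play first reaches $\st{b}{\ex}$, erasing the bottom $b$ from
each stack turns it into a play from $\st{\Lambda}{\en}$. In that play player 1
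follows $\sigma$, which ignores the stack, and player 2 follows some strategy
induced by $\tau$. Hence $\st{b}{\ex}$ is reached with probability at least
$q^\sigma_{\en}$. The next state is $\st{\Lambda}{r_b}$, and whatever the
history, the play then terminates with probability at least $q^\sigma_{r_b}$.
So $q^{\sigma,\tau}_u\ge q^\sigma_{\en}\,q^\sigma_{r_b}$.
\end{proof}

\section{Strategy improvement and r-SM-determinacy}\label{sec:main}

Let $\sigma$ be an r-SM strategy of player 1. Call a play vertex $u$
\emph{improvable} if $\Val(A_u(q^\sigma))>q^\sigma_u$. An \emph{improvement
step} picks a set $U$ of improvable vertices and, for each $u\in U$, replaces
$\sigma(u)$ by an optimal distribution for player 1 in $A_u(q^\sigma)$. We
allow $U=\emptyset$, so that the process can always continue. An infinite
sequence of steps is \emph{fair} if no vertex is, from some step on, always
improvable and never picked.

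Picking all improvable vertices at each step is fair. So is the rule of
\cite{EY08}, which picks a single improvable vertex, namely one that has waited
longest since it was last picked. Indeed, while an improvable vertex waits,
this rule can pick each other vertex at most once.

\begin{theorem}\label{thm:main}
Let $A$ be a 1-RCSG.
\begin{enumerate}[\rm(1)]
\item Let $\sigma_0$ be any r-SM strategy of player 1, and let
$\sigma_0,\sigma_1,\sigma_2,\ldots$ be obtained by any fair sequence of
improvement steps, at one vertex or at several vertices at a time. Then
$q^{\sigma_i}\le q^{\sigma_{i+1}}$, with strict inequality at the picked
vertices, and $q^{\sigma_i}\to q^*$. In particular, for each $\epsilon>0$, all
but finitely many $\sigma_i$ are $\epsilon$-optimal.

A step amounts to finding the termination values of one minimizing 1-RMDP and
solving at most $|Q|$ matrix games. It takes polynomial time whenever these
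values are rational and computable in polynomial time, as they are for
linearly-recursive 1-RMDPs.
\item Player 1 has an $\epsilon$-optimal r-SM strategy for every $\epsilon>0$,
and player 2 has an optimal r-SM strategy.
\item The game is r-SM-determined.
\end{enumerate}
\end{theorem}

We first show that the solutions of $P^\sigma(x)\le x$ form a star-shaped set
with center $\one$.

\begin{lemma}\label{lem:segment}
Let $\sigma$ be r-SM, and let $y\in[0,1]^Q$ satisfy $P^\sigma(y)\le y$. Then for
every $t\in[0,1]$, the vector $z=t\one+(1-t)y$ satisfies $P^\sigma(z)\le z$.
\end{lemma}

\begin{proof}
It suffices to check that $P^\sigma_u(z)\le t+(1-t)P^\sigma_u(y)$ for all $u$.
The map $a\mapsto t+(1-t)a$ fixes 1 and commutes with averages and minima, so
equality holds unless $u$ is a call port. For a call port, use that for
$a,c\in[0,1]$,
\[
\bigl(t+(1-t)a\bigr)\bigl(t+(1-t)c\bigr)
= t+(1-t)ac-t(1-t)(1-a)(1-c)\ \le\ t+(1-t)ac. \qedhere
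\]
\end{proof}

\begin{lemma}\label{lem:improve}
Let $\sigma$ and $\sigma'$ be r-SM strategies of player 1 that agree outside a
set $U$ of play vertices. Suppose that $P^{\sigma'}_u(q^\sigma)>q^\sigma_u$ for
all $u\in U$. Then $q^{\sigma'}\ge q^\sigma$ and
$q^{\sigma'}\ge P^{\sigma'}(q^\sigma)$.
\end{lemma}

\begin{proof}
Write $x=q^\sigma$. Take the least $t\in[0,1]$ for which the vector
$z=t\one+(1-t)q^{\sigma'}$ satisfies
\begin{equation}\label{eq:touch}
z_u\ge x_u\qquad\text{for all }u\in U .
\end{equation}
It exists because the condition is closed and holds at $t=1$. By
Lemmas~\ref{lem:lower} and~\ref{lem:segment}, we have $P^\sigma(x)\le x$ and
$P^{\sigma'}(z)\le z$.

Let $w=\min(x,z)$. By monotonicity, $P^\sigma(w)\le P^\sigma(x)\le x$. We also
have $P^\sigma_u(w)\le z_u$ for every $u$. For $u\in U$ this follows from the
previous inequality and \eqref{eq:touch}. For $u\notin U$ it holds because
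$P^\sigma_u(w)=P^{\sigma'}_u(w)\le P^{\sigma'}_u(z)\le z_u$. Thus
$P^\sigma(w)\le w$, and Lemma~\ref{lem:upper}(2) gives $x\le w$. Therefore
\begin{equation}\label{eq:both}
z\ge x\qquad\text{and}\qquad z\ge P^{\sigma'}(z)\ge P^{\sigma'}(x).
\end{equation}

By \eqref{eq:both} and the hypothesis, the finitely many inequalities
\eqref{eq:touch} are all strict. If $t$ were positive, they would survive a
small decrease of $t$, contradicting its minimality. So $t=0$ and
$z=q^{\sigma'}$, and \eqref{eq:both} is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $u$ is picked at step $i$, then
$P^{\sigma_{i+1}}_u(q^{\sigma_i})=P_u(q^{\sigma_i})>q^{\sigma_i}_u$. So
Lemma~\ref{lem:improve} applies. It gives $q^{\sigma_i}\le q^{\sigma_{i+1}}$
and, for every picked $u$,
\begin{equation}\label{eq:step}
P_u(q^{\sigma_i})\le q^{\sigma_{i+1}}_u ,
\end{equation}
so the increase at $u$ is strict. Inequality \eqref{eq:step} also holds if $u$
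is a play vertex that is not improvable at step $i$, or is not a play vertex.
In both cases $P_u(q^{\sigma_i})\le q^{\sigma_i}_u$, by definition and by
Lemma~\ref{lem:lower}, respectively. By fairness, then, each vertex satisfies
\eqref{eq:step} for infinitely many $i$. Since $P$ is continuous, the limit
$q=\lim_i q^{\sigma_i}$ satisfies $P(q)\le q$.

By Lemma~\ref{lem:upper}(1), player 2 has an r-SM strategy $\tau^*$ with
$q^{\sigma,\tau^*}\le q$ for all $\sigma\in\Psi_1$. Let $(S_1,S_2)$ be either
$(\Psi_1,\Psi_2)$ or $(\Psi_1',\Psi_2')$. As $\sigma_i\in S_1$ and
$\tau^*\in S_2$, every vertex $u$ satisfies
\[
q_u=\lim_i q^{\sigma_i}_u
\ \le\ \sup_{\sigma\in S_1}\inf_{\tau\in S_2}q^{\sigma,\tau}_u
\ \le\ \inf_{\tau\in S_2}\sup_{\sigma\in S_1}q^{\sigma,\tau}_u
\ \le\ \sup_{\sigma\in S_1}q^{\sigma,\tau^*}_u\ \le\ q_u .
\]
Hence equality holds throughout. The first choice of $(S_1,S_2)$ shows that
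$q=q^*$ and that $\tau^*$ is optimal. As $Q$ is finite and fair sequences
exist, this proves the convergence claims in (1), and (2). The second choice
proves (3).

It remains to describe the cost of a step. Fixing $\sigma_i$ turns $A$ into a
minimizing 1-RMDP with values $q^{\sigma_i}$: at a play vertex $u$, player 2
chooses $\gamma_2$, and a new probabilistic vertex then draws $\gamma_1$ from
$\sigma_i(u)$. Given $q^{\sigma_i}$, the step only requires the values and
optimal distributions of the matrices $A_u(q^{\sigma_i})$. For rational entries
these are found in polynomial time by linear programming. Finally, $A$ is
\emph{linearly-recursive} if no component has a path from a return port to a
call port, and fixing $\sigma_i$ preserves this property. The values of a
linearly-recursive 1-RMDP with rational probabilities are rational and
computable in polynomial time \cite{EY05}. (The vertices reachable from return
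ports form a finite MDP. Substituting their values makes the products linear
and leaves a second finite MDP.) So in this case a step takes time polynomial
in the encoding sizes of $A$ and $\sigma_i$.
\end{proof}

The fixed point characterization, from which the proof in \cite{EY08} starts,
now follows.

\begin{corollary}\label{cor:lfp}
The vector $q^*$ is the least fixed point of $P$, and the iteration $x^0=0$,
$x^{k+1}=P(x^k)$ converges monotonically to it.
\end{corollary}

\begin{proof}
We have shown that $P(q^*)\le q^*$. By monotonicity the $x^k$ are nondecreasing
and lie below $q^*$ and below every fixed point. By continuity their limit is a
fixed point, hence the least one, and by Lemma~\ref{lem:upper}(1) it is at
least $q^*$.
\end{proof}

\begin{example}
Both features used in Lemma~\ref{lem:improve} are needed. First, suppose that
at $u$ player 1 can either exit or return to $u$. If $\sigma$ exits and
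$\sigma'$ loops, then $P^{\sigma'}_u(q^\sigma)=q^\sigma_u=1$ but
$q^{\sigma'}_u=0$. So the inequalities on $U$ must be strict. Second, the maps
$F(a)=1/2$ and $G(a)=\min(1,3a^2)$ on $[0,1]$ are monotone and continuous, and
$G$ exceeds $F$ at the least fixed point $1/2$ of $F$. Yet the least fixed
point of $G$ is $0$. Here Lemma~\ref{lem:segment} fails: the segment from $0$
to $1$ contains points with $G(a)>a$.
\end{example}

\section{Conclusions}

We have proved the strategy improvement theorem for 1-RCSGs, and with it
r-SM-determinacy, from the minimax theorem and elementary inequalities. Once
payoffs are identified with least solutions of $P^\sigma(x)\le x$, recursion
enters the argument only through the product identity in
Lemma~\ref{lem:segment}.

We have not revisited the complexity results of \cite{EY08}. The PSPACE upper
bound there is derived from the characterization in Corollary~\ref{cor:lfp},
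and the square-root sum lower bounds are obtained by separate reductions. Like
the original proof, ours gives no bound on the number of steps needed to reach
a given accuracy.

\end{document}
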